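# Formally integrable PDEs are jet coalgebras: a proof by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khavkine and Schreiber proved that, over a $V$-manifold in a differentially cohesive topos, formally integrable partial differential equations form a category equivalent to that of coalgebras over the jet comonad. We give a short proof from the definitions. Formal integrability amounts to a single equation, and both the coalgebra law and the description of morphisms follow from that equation by cancelling a monomorphism. No local coordinates are used, so the theorem holds over an arbitrary base, and indeed for every comonad with a left adjoint on a category with pullbacks.

## 1. Introduction

### Known results

Marvan [Ma] observed that the classical infinite jet functor is a comonad, and that its coalgebras form Vinogradov's category of differential equations over a fixed manifold. Kock [Ko] showed that, in synthetic differential geometry, finite-order jet functors are right adjoint to infinitesimal disk bundle functors.

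Khavkine and Schreiber [KS] combined these ideas. They defined a category of formally integrable PDEs in a differentially cohesive topos, with morphisms the maps that preserve formal solutions. Their main theorem is the following. (Numbering refers to the 2026 revision.)

> **Theorem** ([KS, Theorem 3.52]). Let $\mathbf H$ be a differentially cohesive topos and $\Sigma$ a $V$-manifold in $\mathbf H$. There is an equivalence
> $$\mathrm{PDE}_{/\Sigma}(\mathbf H)\simeq \mathrm{EM}(J^\infty_\Sigma)$$
> between formally integrable generalized PDEs and coalgebras over the jet comonad. For every full subcategory $\mathcal C\subseteq\mathbf H_{/\Sigma}$ closed under $J^\infty_\Sigma$, it restricts to an equivalence $\mathrm{PDE}(\mathcal C)\simeq\mathrm{EM}(J^\infty_\Sigma|_{\mathcal C})$.

The proof in [KS] is the only one I know of. It first constructs a universal family of formal solutions for an arbitrary, possibly non-integrable, equation. That construction uses a computation with infinitesimal translations in local coordinates. The computation rests on the local triviality of the formal disk bundle, which is why $\Sigma$ is assumed to be a $V$-manifold.

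### What is new

We determine the formal solutions only after imposing integrability. At that point they can be read off in one line. This has two consequences.

1. **The proof is much shorter.** It consists of the three steps in Section 3 and uses no result of [KS]. It needs no atlases, no trivialization of disk bundles, no multiplication on the disk bundle monad, no Beck equalizer, and no preservation of pullbacks by the jet functor.
2. **The theorem is stronger.** The hypothesis that $\Sigma$ is a $V$-manifold is removed, and the jet comonad can be replaced by any comonad with a left adjoint.

Section 5 compares the two proofs and credits the ingredients they share.

## 2. Definitions and statement

Let $\mathcal S$ be a category with pullbacks and $(J,\epsilon,\Delta)$ a comonad on it. Thus $\epsilon:J\to\mathrm{id}$ and $\Delta:J\to JJ$ are natural, and
$$\epsilon_{JY}\circ\Delta_Y=1=J\epsilon_Y\circ\Delta_Y,\qquad J\Delta_Y\circ\Delta_Y=\Delta_{JY}\circ\Delta_Y .$$
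A *coalgebra* is a map $\rho:E\to JE$ with
$$\epsilon_E\circ\rho=1_E,\qquad J\rho\circ\rho=\Delta_E\circ\rho .$$
A morphism of coalgebras is a map $\phi:E\to E'$ with $J\phi\circ\rho=\rho'\circ\phi$. These form the category $\mathrm{EM}(J)$.

Suppose that $J$ has a left adjoint $T$. Write $s\mapsto\tilde s$ for the bijection $\mathrm{Hom}(TX,Z)\cong\mathrm{Hom}(X,JZ)$, and put
$$\eta_X=\epsilon_{TX}\circ\widetilde{1_{TX}}:X\to TX .$$
For $s:TX\to Z$ and $f:Z\to Z'$ we have
$$\widetilde{f\circ s}=Jf\circ\tilde s,\qquad s\circ\eta_X=\epsilon_Z\circ\tilde s. \tag{1}$$
The first identity is naturality of the bijection. The second holds because
$$\epsilon_Z\circ\tilde s=\epsilon_Z\circ Js\circ\widetilde{1_{TX}}=s\circ\epsilon_{TX}\circ\widetilde{1_{TX}}.$$
Being a right adjoint, $J$ preserves monomorphisms.

The following are Definitions 3.39, 3.40 and 3.47 of [KS], written for this $J$ and $T$.

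- An **equation** (generalized PDE) is a monomorphism $e:E\to JY$.

- A **family of formal solutions** of $e$, parametrized by an object $X$, is a map $s:TX\to E$ such that $\sigma=e\circ s$ is *formally holonomic*, meaning that
$$\tilde\sigma=\Delta_Y\circ\sigma\circ\eta_X. \tag{2}$$

- The **prolongation** $E^\infty$ of $e$ is the pullback
$$\begin{array}{ccc}
E^\infty & \xrightarrow{\ \ q\ \ } & JY\\
{\scriptstyle r}\big\downarrow & & \big\downarrow{\scriptstyle \Delta_Y}\\
JE & \xrightarrow{\ \ Je\ \ } & JJY .
\end{array}$$
The equation is **formally integrable** if $c=\epsilon_E\circ r:E^\infty\to E$ is an isomorphism.

- The category $\mathrm{PDE}(\mathcal S)$ has the formally integrable equations as objects. A morphism from $e:E\to JY$ to $e':E'\to JY'$ is a map $\phi:E\to E'$ that **preserves formal solutions**: whenever $s$ is a family of formal solutions of $e$, the composite $\phi\circ s$ is one of $e'$.

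For a full subcategory $\mathcal C\subseteq\mathcal S$ closed under $J$, let $\mathrm{PDE}(\mathcal C)$ be the full subcategory of $\mathrm{PDE}(\mathcal S)$ on those $e$ that are morphisms of $\mathcal C$. As in [KS, Remark 3.49], monomorphisms, prolongations and parameter objects are still taken in $\mathcal S$.

**Theorem 1.** *An equation $e:E\to JY$ is formally integrable if and only if there is a map $\rho:E\to JE$ with*
$$Je\circ\rho=\Delta_Y\circ e. \tag{$*$}$$
*This $\rho$ is unique, and the assignment $e\mapsto(E,\rho)$, $\phi\mapsto\phi$ is an equivalence of categories*
$$\mathrm{PDE}(\mathcal S)\simeq\mathrm{EM}(J).$$
*For every full subcategory $\mathcal C$ closed under $J$, it restricts to an equivalence $\mathrm{PDE}(\mathcal C)\simeq\mathrm{EM}(J|_{\mathcal C})$.*

## 3. Proof of Theorem 1

Let $e:E\to JY$ be an equation. The maps $Je$ and $JJe$ are monic, and so is $q$, being a pullback of $Je$. In particular, $(*)$ has at most one solution.

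**Step 1. Formal integrability is equivalent to $(*)$.** By naturality of $\epsilon$,
$$e\circ c=\epsilon_{JY}\circ Je\circ r=\epsilon_{JY}\circ\Delta_Y\circ q=q .$$
So if $c$ is invertible, $\rho=r\circ c^{-1}$ satisfies $Je\circ\rho=\Delta_Y\circ q\circ c^{-1}=\Delta_Y\circ e$. It also satisfies $\epsilon_E\circ\rho=1_E$, by the definition of $c$.

Conversely, a solution of $(*)$ gives a map $k:E\to E^\infty$ into the pullback with $q\circ k=e$. Then $e\circ c\circ k=e$ and $q\circ k\circ c=q$. Cancelling $e$ and $q$ shows that $k$ is inverse to $c$.

**Step 2. Formally integrable equations give coalgebras, and conversely.** Let $e$ be formally integrable, with $\rho$ as above. We already have $\epsilon_E\circ\rho=1_E$. By $(*)$ and naturality of $\Delta$,
$$\begin{aligned}
JJe\circ J\rho\circ\rho&=J\Delta_Y\circ Je\circ\rho=J\Delta_Y\circ\Delta_Y\circ e,\\
JJe\circ\Delta_E\circ\rho&=\Delta_{JY}\circ Je\circ\rho=\Delta_{JY}\circ\Delta_Y\circ e .
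\end{aligned}$$
The right-hand sides agree by coassociativity. Cancelling $JJe$ shows that $\rho$ is a coalgebra.

Conversely, a coalgebra $\rho:E\to JE$ has the left inverse $\epsilon_E$, so it is an equation with $Y=E$. The law $J\rho\circ\rho=\Delta_E\circ\rho$ is exactly $(*)$ for $e=\rho$. So this equation is formally integrable, and its coalgebra is $\rho$ itself.

**Step 3. The morphisms agree.** Let $e$ be formally integrable and let $s:TX\to E$. By (1) and $(*)$, condition (2) for $\sigma=e\circ s$ reads
$$Je\circ\tilde s=Je\circ\rho\circ\epsilon_E\circ\tilde s .$$
Cancel $Je$. Since $\epsilon_E\circ\rho=1_E$, we obtain:
$$s\text{ is a family of formal solutions}\iff\tilde s\text{ factors through }\rho. \tag{3}$$

Now let $e'$ be a second formally integrable equation, with coalgebra $\rho'$, and let $\phi:E\to E'$. By (1) and (3), $\phi$ preserves formal solutions if and only if $J\phi\circ\rho\circ x$ factors through $\rho'$ for every $x:X\to E$. The case $x=1_E$ implies all the others. So the condition is that
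$$J\phi\circ\rho=\rho'\circ\psi\quad\text{for some }\psi:E\to E'.$$
Composing with $\epsilon_{E'}$ forces $\psi=\phi$. Hence $\phi$ preserves formal solutions exactly when it is a morphism of coalgebras.

**Conclusion.** Steps 2 and 3 give functors
$$F:e\mapsto(E,\rho),\qquad G:(E,\rho)\mapsto(\rho:E\to JE),$$
both sending $\phi$ to $\phi$, with $FG=\mathrm{id}$. The equations $e$ and $GFe$ have the same coalgebra, so by Step 3 the maps $1_E$ form a natural isomorphism $\mathrm{id}\cong GF$.

If $E\in\mathcal C$, then $JE\in\mathcal C$. Hence $F$, $G$ and this isomorphism restrict to the full subcategories $\mathrm{PDE}(\mathcal C)$ and $\mathrm{EM}(J|_{\mathcal C})$. ∎

## 4. The theorem of Khavkine and Schreiber

Let $\mathbf H$ be a differentially cohesive topos with infinitesimal shape monad $\Im$. Let $\Sigma$ be any object, and let $p:\Sigma\to\Im\Sigma$ be the unit. We use only that $p$ is a morphism in a topos, so that pullback along it has both adjoints, $p_!\dashv p^*\dashv p_*$ [MM, §IV.7].

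The formal disk bundle monad and the jet comonad on $\mathbf H_{/\Sigma}$ are defined in [KS, Definitions 3.8 and 3.23] as
$$T^\infty_\Sigma=p^*p_!,\qquad J^\infty_\Sigma=p^*p_* .$$
Composing the two adjunctions gives $T^\infty_\Sigma\dashv J^\infty_\Sigma$.

**Corollary 2.** *For every object $\Sigma$ of $\mathbf H$ there is an equivalence*
$$\mathrm{PDE}_{/\Sigma}(\mathbf H)\simeq\mathrm{EM}(J^\infty_\Sigma).$$
*For every full subcategory $\mathcal C\subseteq\mathbf H_{/\Sigma}$ closed under $J^\infty_\Sigma$, it restricts to an equivalence $\mathrm{PDE}(\mathcal C)\simeq\mathrm{EM}(J^\infty_\Sigma|_{\mathcal C})$.*

*Proof.* Apply Theorem 1 to $\mathcal S=\mathbf H_{/\Sigma}$. We only have to check that our $\eta_X$ is the map that [KS] uses in (2), namely the unit $u_X$ of $p_!\dashv p^*$. Let $\alpha$ be the unit of $p^*\dashv p_*$. The unit of the composite adjunction is $\widetilde{1_{TX}}=p^*\alpha_{p_!X}\circ u_X$. A triangle identity now gives
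$$\eta_X=\epsilon_{p^*p_!X}\circ p^*\alpha_{p_!X}\circ u_X=u_X. \qquad ∎$$

When $\Sigma$ is a $V$-manifold, this is [KS, Theorem 3.52] in full.

## 5. Comparison and remarks

### The two proofs

| Assertion | Proof in [KS] | Proof here |
|---|---|---|
| An integrable equation is a coalgebra | Proposition 3.51(b), using preservation of pullbacks by $J$ and two faces of Marvan's commuting cube | Cancel $JJe$ |
| A coalgebra is an integrable equation | Proposition 3.51(c), comparing the Beck equalizer with the prolongation | Put $e=\rho$ in $(*)$ |
| The morphisms agree | Proposition 3.51(a),(d), using Lemmas 3.50, A.1 and A.2 | Cancel $Je$ |
| Geometric input | Local coordinates in Lemma A.1(b), resting on Propositions 3.11–3.13, Corollary 3.16 and Remark 3.41 | None |

The functors $F$ and $G$ are those of [KS]. The identity $e\circ c=q$ also appears there, as does the idea of testing $\phi$ on the family parametrized by $E$ itself. The cancellation in Step 2 is the standard argument that a subobject to which a coaction restricts is a subcoalgebra; compare [MM, §V.8] and [Ru, §2].

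The main saving comes from substituting $(*)$ directly into the definition of a formal solution. This gives (3), which replaces the three lemmas and all the geometry behind them.

### The left adjoint is inessential

By (1), a family of formal solutions is the same as a map $v:X\to JE$ with
$$Je\circ v=\Delta_Y\circ e\circ\epsilon_E\circ v,$$
and $\phi$ acts on such maps by $v\mapsto J\phi\circ v$. If this is taken as the definition, Section 3 proves Theorem 1 for every comonad on $\mathcal S$ that preserves monomorphisms.

### The slice over $\Im\Sigma$

The descent theorem for toposes says that, if $p:A\to B$ is an epimorphism, the comparison functor $\mathbf H_{/B}\to\mathrm{EM}(p^*p_*)$ is an equivalence (see [JT]). Together with Corollary 2 it gives
$$\mathrm{PDE}_{/\Sigma}(\mathbf H)\simeq\mathbf H_{/\Im\Sigma}$$
whenever $\Sigma\to\Im\Sigma$ is an epimorphism.

Theorem 3.60 of [KS] states this for every object of the Cahiers topos, but it invokes Theorem 3.52, which is proved there only for $V$-manifolds. Corollary 2 supplies the generality that this statement needs.

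### Classical equations

Identifying these categories with Vinogradov's is a separate matter. It requires Marvan's theorem and the comparison of synthetic with classical jet bundles ([KS, Theorem 3.22], completed in [GKSS]). Neither is part of the theorem proved here, and neither is used.

## Appendix. The other form of the holonomicity condition

Definition 3.40 of [KS] offers a second form of condition (2):
$$\bar\sigma=\epsilon_Y\circ\sigma\circ\nabla_X. \tag{2′}$$
Here $\nabla$ is the multiplication of the monad $T=T^\infty_\Sigma$, and $\bar\sigma:TTX\to Y$ is the transpose of $\sigma:TX\to JY$ in the other direction. The two forms are shown to be equivalent in [KS, Remark 3.41] using local coordinates.

Our proof never uses (2′). For a reader who prefers it as the definition, we show that the two forms agree over every base.

**Proposition 3.** *In the setting of Section 4, each of (2) and (2′) holds if and only if $\sigma=p^*h$ for some $h:p_!X\to p_*Y$.*

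*Proof.* Write $L\dashv U\dashv R$ for $p_!\dashv p^*\dashv p_*$. Let $\eta,\beta$ be the unit and counit of $L\dashv U$, and $\alpha,\epsilon$ those of $U\dashv R$. By definition, $\Delta_Y=U\alpha_{RY}$ and $\nabla_X=U\beta_{LX}$. For $h:LX\to RY$, naturality of $\alpha$ and $\beta$ gives
$$\begin{aligned}
\widetilde{Uh}&=URUh\circ U\alpha_{LX}\circ\eta_X=\Delta_Y\circ Uh\circ\eta_X,\\
\overline{Uh}&=\epsilon_Y\circ U\beta_{RY}\circ ULUh=\epsilon_Y\circ Uh\circ\nabla_X .
\end{aligned}$$
So $Uh$ satisfies both conditions.

If $\sigma$ satisfies (2), use $L\dashv U$ to choose $h$ with $Uh\circ\eta_X=\sigma\circ\eta_X$. Then $\tilde\sigma=\widetilde{Uh}$, so $\sigma=Uh$.

If $\sigma$ satisfies (2′), use $U\dashv R$ to choose $h$ with $\epsilon_Y\circ Uh=\epsilon_Y\circ\sigma$. Then $\bar\sigma=\overline{Uh}$, so again $\sigma=Uh$. ∎

## References

- **[GKSS]** G. Giotopoulos, I. Khavkine, H. Sati and U. Schreiber, *Synthetic differential jet bundles are reduced*, arXiv:2601.15862 (2026).
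- **[JT]** G. Janelidze and W. Tholen, *Facets of descent, I*, Applied Categorical Structures 2 (1994), 245–281.
- **[Ko]** A. Kock, *Formal manifolds and synthetic theory of jet bundles*, Cahiers de Topologie et Géométrie Différentielle 21 (1980), 227–246.
- **[KS]** I. Khavkine and U. Schreiber, *Synthetic geometry of differential equations: I. Jets and comonad structure*, arXiv:1701.06238 (2017; revised 2026, accepted in Journal of Geometry and Physics).
- **[Ma]** M. Marvan, *A note on the category of partial differential equations*, in: Differential Geometry and Its Applications, Proceedings of the Conference, Brno, August 24–30, 1986.
- **[MM]** S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
- **[Ru]** J. J. M. M. Rutten, *Universal coalgebra: a theory of systems*, Theoretical Computer Science 249 (2000), 3–80.
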